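\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Weights of 3-manifold groups and minimal crystallizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule

\begin{abstract}
Basak and Datta bounded the size of a crystallization of a closed 3-manifold $M$ from below by the weight $\psi(M)$ of its fundamental group. We determine this weight, up to a universal multiplicative constant, for every closed orientable 3-manifold. For hyperbolic $M$ it is the volume plus the sum of $\log(1/\mathrm{length})$ over the short geodesics. The same quantity gives, up to universal constants, four other invariants: the presentation length of $\pi_1(M)$, the size of a minimal crystallization of the 4-manifold $M\times S^1$, the size of the smallest crystallization of a 3-manifold which maps to $M$ with degree one, and the integral simplicial volume of $M$. It follows that $M$ itself has a crystallization with at most $C^{\psi(M)}$ vertices. The exponential is necessary, even for hyperbolic manifolds, so $M\times S^1$ can be exponentially simpler than $M$. It also follows that a degree one map can increase the weight by at most a universal factor.
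\end{abstract}

\noindent {\small {\em MSC 2020\,:} Primary 57Q15. Secondary 57K30, 57K32, 20F05.}

\medskip
\hrule

\section{Introduction and Results}

A {\em pseudotriangulation} of a closed connected PL $d$-manifold $N$ is a regular cell decomposition of $N$ in which every closed cell is a simplex. If it has only $d+1$ vertices, then these vertices color the edges of its dual graph, and the colored graph is called a {\em crystallization} of $N$. Pezzana \cite{pe} proved that crystallizations always exist. Let $\Psi(N)$ be the least number of vertices in a crystallization of $N$.

In \cite{bd}, Basak and Datta attached a {\em weight} $\psi(G)$ to each group $G$ of non-negative deficiency (see Subsection \ref{ss:groups}). Writing $\psi(M)$ for $\psi(\pi_1(M))$, they obtained the following bound.

\begin{prop}[Basak--Datta]\label{prop:bd}
Every closed connected $3$-manifold $M$ satisfies $\Psi(M)\geq\psi(M)$.
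\end{prop}

They proved equality for seven manifolds by converting short presentations into crystallizations. This leaves two general questions. What is the weight of an arbitrary 3-manifold group? Which small crystallizations does a short presentation guarantee? We answer both, up to universal constants, in the orientable case.

From now on $M$ is a closed connected orientable 3-manifold. We write $a\lesssim b$, or $a=O(b)$, if $a\leq Cb$ for a universal constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\begin{defn}\label{def:lambda}
For prime $M$ define $\Lambda(M)$ as follows.
\begin{enumerate}[(a)]
\item If $\pi_1(M)$ is finite, then $\Lambda(M)=1+\log|\pi_1(M)|$.
\item If $M$ is $S^2\times S^1$, flat or Nil, then $\Lambda(M)=1+\log(1+|e|)$, where $e$ is the Euler number of a Seifert fibration.
\item If $M$ is Sol, then $\Lambda(M)=\log|\operatorname{tr}A|$. Here $A$ is the monodromy of $M$ if $M$ is a torus bundle, and of its double cover by a torus bundle otherwise.
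\item In all other cases the geometric decomposition cuts $M$, along tori and Klein bottles $F$, into hyperbolic pieces and Seifert pieces $J$ with hyperbolic base orbifolds $O_J$. Put
\begin{align}\label{eq:lambda}
\Lambda(M)={}&\sum_{J\ \mathrm{hyperbolic}}\Big(\vol(J)+\sum_{\gamma}\log\frac1{|\gamma|}\Big)+\sum_F\log\Delta(F)\nonumber\\
&+\sum_{J\ \mathrm{Seifert}}\Big(\area(O_J)+\sum_{p}\log p+\log(1+|e(J)|)\Big).
\end{align}
Here $\gamma$ runs over the short geodesics of $J$, $|\gamma|$ is the length of $\gamma$, and $p$ runs over the orders of the cone points of $O_J$. The intersection number $\Delta(F)$ and the Euler number $e(J)$ are defined in Subsection \ref{ss:geom}.
\end{enumerate}
For a connected sum, $\Lambda$ is the sum of its values on the non-trivial prime summands.
\end{defn}

The {\em length} of a presentation is one plus the number of generators plus the total length of the relators. Let $\ell(G)$ be the least length of a presentation of $G$. For hyperbolic $M$, Cooper \cite{co} showed that $\vol(M)\lesssim\ell(\pi_1M)$, and White \cite{wh} bounded the diameter of $M$ in terms of $\ell(\pi_1M)$. Delzant and Potyagailo \cite{dp} compared the volume with a presentation length taken relative to the thin part. Pervova and Petronio \cite{pp} gave logarithmic estimates for finite abelian groups and for the groups of spherical manifolds. Our first result is a two-sided estimate for all $M$.

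\begin{theo}\label{theo:1}
For every $M$ we have $\psi(M)\asymp\ell(\pi_1M)\asymp\Lambda(M)$.
\end{theo}

The invariant $\Psi(M)$ behaves differently. Swartz \cite{sw} proved that $\Psi(L(2k,1))=8k$. By work of Lackenby and Purcell \cite{lp}, $\Psi(L(p,q))$ is comparable to the sum of the partial quotients of $p/q$, while $\Lambda(L(p,q))=1+\log p$. Nevertheless the weight does measure minimal crystallizations. Let $\Psi_1(M)$ be the minimum of $\Psi(M')$ over all closed connected orientable 3-manifolds $M'$ which admit a degree one map to $M$. Let $\|M\|_{\Z}$ be the {\em integral simplicial volume}, the least $\ell^1$-norm of an integral singular cycle representing $[M]$.

\begin{theo}\label{theo:2}
For every $M$ we have $\psi(M)\asymp\Psi(M\times S^1)\asymp\Psi_1(M)\asymp\|M\|_{\Z}$.
\end{theo}

For example, $\Psi(L(p,q)\times S^1)\asymp\log p$ for all $p\geq2$ and all $q$. For $M$ itself we get the following converse of Proposition \ref{prop:bd}.

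\begin{cor}\label{cor:exp}
There are constants $C>c>1$ such that $\Psi(M)\leq C^{\psi(M)}$ for every $M$, and $\Psi(M)\geq c^{\psi(M)}$ for infinitely many hyperbolic $M$.
\end{cor}

Liu \cite{liu} proved that $M$ maps with degree one onto only finitely many 3-manifolds. We obtain a linear form of his theorem.

\begin{cor}\label{cor:dom}
Let $N$ be a closed connected orientable $3$-manifold.
\begin{enumerate}[{\rm (i)}]
\item If there is a degree one map $M\to N$, then $\psi(N)\lesssim\psi(M)$. There are at most $\psi(M)^{O(\psi(M))}$ such $N$.
\item If $N$ is irreducible and is neither Seifert nor Sol, then $\psi(N)\lesssim\psi(M)$ whenever there is a map $M\to N$ of non-zero degree.
\end{enumerate}
\end{cor}

\begin{remark}
Our lower bound builds on earlier ideas. We use Cooper's isoperimetric argument \cite{co} and Delzant's splitting of triangles in a free product \cite{de}. Straightening a 2-complex and extracting small relative cycles by linear algebra goes back to White \cite{wh} and Agol and Liu \cite{al}; Liu \cite{liu} used this method to control the gluings in a geometric decomposition. In those works each geometric quantity is bounded in terms of the whole complex. Here it is bounded in terms of the triangles centered at that place, so that the bounds can be added. The product construction uses the distortion of $\mathrm{SL}_2(\Z)$ in $\mathrm{SL}_3(\Z)$ \cite{lmr}. Example \ref{eg:dom} is in the spirit of Bertolotti and Frigerio \cite{bf}, who showed that powers of a Dehn twist have sublinear integral fillings. We do not compute the constants, and we determine no new exact value of $\Psi$.
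\end{remark}

\section{Preliminaries}

\subsection{Crystallizations}

A {\em triangulation} of a manifold is a collection of simplices with facets glued in pairs by affine maps. Its barycentric subdivision is a pseudotriangulation whose vertices are colored by dimension. Cancelling dipoles of type 1 in the dual graph lowers the number of graph vertices and ends with a crystallization (see \cite{fgg}). Hence
\begin{equation}\label{eq:bary}
\Psi(N)\leq(d+1)!\,t
\end{equation}
if the $d$-manifold $N$ has a PL triangulation with $t$ facets. For the examples in Corollary \ref{cor:exp} we need a result from \cite{cha}.

\begin{prop}[Cha]\label{prop:cha}
For each knot in $S^3$ there is $c>0$ such that, for all large $n$, every triangulation of the $n$-surgery on the knot has at least $cn$ tetrahedra.
\end{prop}

\subsection{Presentations of Groups}\label{ss:groups}

We recall the weight from \cite{bd}. Let $w$ be a cyclically reduced word of length $m\geq1$ whose exponents, read cyclically, change sign $k$ times. Put $\lambda(w)=2m-k$.\footnote{This is the value used in the proofs and computations of \cite{bd}. The displayed formula there counts each sign change twice.} The empty word has $\lambda=2$, and any other word has the value of its cyclic reduction. For a presentation with $s$ generators and relators $r_1,\dots,r_t$, where $t\leq s$, put
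$$\varphi=\lambda(r_1)+\cdots+\lambda(r_{t+1})+2(s-t).$$
Here $r_{t+1}$ minimizes $\lambda$ among the words which can replace any one relator without changing the normal closure; it is empty if $t=0$. The product $r_1\cdots r_t$ is one such word.

Let $\psi(G;q)$ be the minimum of $\varphi$ over presentations of $G$ with $t\leq s\leq q$. Let $\mu$ be the least $q$ for which there is such a presentation, and let $\rho$ be the least $q\geq\mu$ with $\psi(G;q)\leq6(q+1)$. Then $\psi(G)=\max\{\psi(G;\rho),6\mu+2\}$.

\begin{lemma}\label{lem:weight}
We have $\ell(G)\leq2\psi(G)$. If $G$ has a presentation of length $L$ with $t\leq s$, then $\psi(G)\leq6L$.
\end{lemma}

\begin{proof}
A cyclically reduced word $r$ has $\lambda(r)\geq\max\{2,|r|\}$. So, after cyclic reduction, $\sum_{i\leq t}|r_i|\leq\varphi$ and $2s+2\leq\varphi$. This gives the first statement. For the second, delete trivial relators and put $q=L-1$. Comparing $r_{t+1}$ with $r_1\cdots r_t$ gives $\varphi\leq4\sum_{i\leq t}|r_i|+2+2s\leq6(q+1)$. Thus $\mu\leq\rho\leq q$, and $\psi(G)\leq6(\rho+1)\leq6L$.
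\end{proof}

Let $\|A\|$ be the largest absolute value of an entry of a matrix $A$. The next statement is a special case of the main theorem of \cite{lmr}.

\begin{prop}[Lubotzky--Mozes--Raghunathan]\label{prop:lmr}
With respect to a fixed finite generating set, every $A\in\mathrm{GL}_3(\Z)$ has word length $O(1+\log\|A\|)$.
\end{prop}

\subsection{Geometric Decompositions}\label{ss:geom}

See \cite{afw,sc} for geometrization and for Seifert manifolds. A manifold $M$ of type (d) in Definition \ref{def:lambda} is aspherical. It contains a minimal, possibly empty, family of disjoint incompressible tori and Klein bottles such that each complementary {\em piece} $J$ is hyperbolic of finite volume, or is Seifert fibered over a hyperbolic orbifold $O_J$ of finite area.

The {\em preferred slopes} of a cusp are the fiber if the piece is Seifert, and two shortest independent slopes if it is hyperbolic. For a surface $F$ of the family, let $\widehat F$ be $F$ or its orientable double cover. The corresponding cover of a neighborhood of $F$ is $\widehat F\times[-1,1]$, and each of its ends gives a set of preferred slopes on the torus $\widehat F$. Let $\Delta(F)$ be the largest intersection number between a slope from one set and a slope from the other. By minimality, fibers do not match across $F$, so $\Delta(F)\geq1$. If $F$ is a Klein bottle, the two sets are exchanged by the covering involution, whose matrix in a suitable basis is $\operatorname{diag}(1,-1)$.

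At each cusp of a Seifert piece $J$ choose a preferred slope of the opposite side which is not the fiber of $J$. Let $e(J)$ be the Euler number of the closed Seifert manifold obtained by filling along these slopes. Our results hold for all such choices.

Fix $\delta>0$ smaller than the Margulis constants in dimensions 2 and 3, and then fix a sufficiently small $\varepsilon>0$. A primitive closed geodesic in a hyperbolic piece is {\em short} if its length is less than $\varepsilon$. A cone point is {\em sharp} if its order exceeds $1/\varepsilon$. The {\em standard neighborhood} of a cusp, a short geodesic or a sharp cone point is the horospherical or round neighborhood whose boundary torus has systole $\delta$, or whose boundary circle has length $\delta$. These neighborhoods are embedded and disjoint by the Margulis lemma. We take $\varepsilon$ so small that the round ones have radius at least 2. We need three facts.

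\begin{enumerate}[(G1)]
\item The number of cusps and short geodesics of $J$ is $O(\vol J)$. The genus and the numbers of cusps and cone points of $O_J$ are $O(\area O_J)$. Volumes and areas are bounded away from zero.
\item The meridian of the standard neighborhood of $\gamma$ has length between constant multiples of $|\gamma|^{-1/2}$ and $|\gamma|^{-1}$. For a sharp cone point of order $p$, the lifted disc in $\HH^2$ has perimeter $p\delta$.
\item If $s$ is a preferred slope and $c$ is an integral 1-cycle on the boundary of the standard cusp neighborhood, then $|s\cdot c|\lesssim\operatorname{length}(c)$. In a Seifert piece, length is measured after projection to the base.
\end{enumerate}

The counts in (G1) hold because each standard neighborhood has volume bounded below, and by the Gauss--Bonnet formula. For (G2), a boundary torus of radius $r$ has area $2\pi|\gamma|\sinh r\cosh r\gtrsim\delta^2$, and $\delta\geq|\gamma|\cosh r$. For (G3), in the hyperbolic case $|s\cdot c|\leq|s|\operatorname{length}(c)/\area$, and $|s|/\area\leq2/(\sqrt3\,\delta)$. In the Seifert case $s\cdot c$ is the winding number around a horocycle of length $\delta$. Up to constants, (G2) and (G3) remain true if the neighborhoods are shrunk by a distance at most 1.

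\section{The lower bound}

\begin{defn}
A {\em $G$-complex} is a finite complex $K$, obtained by attaching triangles to a graph, together with a map $K\to BG$. It is {\em essential} if $H^j(G;V)\to H^j(K;V)$ is injective for $j=1,2$ and for every $\Z G$-module $V$. It is {\em rationally essential} if this holds for every $\Q G$-module.
\end{defn}

If $K\to BG$ factors up to homotopy through another $G$-complex and $K$ is (rationally) essential, then so is the other complex. In particular we may identify all vertices of $K$, and then its edges are labelled by elements of $G$. If $G$ retracts onto $H$, then an essential $G$-complex is also an essential $H$-complex.

\begin{lemma}\label{lem:sources}
Let $G=\pi_1(M)$ and let $n$ be any one of $\ell(G)$, $\Psi(M\times S^1)$ and $\|M\|_{\Z}$. Then there is an essential $G$-complex with $O(n)$ cells.
\end{lemma}

\begin{proof}
If $\pi_1(X)=G$, then $BG$ is obtained from $X$ by attaching cells of dimension at least 3. So $H^j(G;V)$ injects into $H^j(X;V)$ for $j\leq2$. This applies to a triangulated presentation complex. It also applies to the 2-skeleton of a pseudotriangulation of $M\times S^1$, whose group $G\times\Z$ retracts onto $G$.

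A singular fundamental cycle defines a finite 3-complex $Z$, a map $f\colon Z\to M$ and a class $z$ with $f_*z=[M]$. Since $f_*(f^*u\cap z)=u\cap[M]$, Poincar\'e duality shows that $f^*$ is injective for all coefficients. Hence the 2-skeleton of $Z$ is essential.
\end{proof}

The aim of this section is the following theorem.

\begin{theo}\label{theo:lower}
If $\pi_1(M)$ has an essential complex with $n$ cells, then $\Lambda(M)\lesssim n$.
\end{theo}

We begin with three algebraic lemmas.

\begin{lemma}\label{lem:torsion}
Let $K$ be an essential $G$-complex with $n$ triangles, where $G$ is finitely presented. If $G'\leq G$ has index $d$, then the torsion subgroup of $H_1(G';\Z)$ has order at most $3^{dn}$.
\end{lemma}

\begin{proof}
This subgroup is isomorphic to the torsion of $H^2(G';\Z)$. By Shapiro's lemma it injects into $H^2(K';\Z)$, where $K'$ is the induced $d$-fold cover. The order of the torsion of $H^2(K';\Z)$ divides every non-zero minor of largest size of the coboundary matrix. That matrix has $dn$ rows, each of $\ell^1$-norm at most 3.
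\end{proof}

\begin{lemma}\label{lem:free}
Let $G=G_1*\cdots*G_r$ be torsion free, and let $K$ be an essential $G$-complex with $n$ triangles. Then there are essential $G_i$-complexes $K_i$ with at most $n$ triangles in total.
\end{lemma}

\begin{proof}
Write the edge labels in normal form. A triangle gives a relation $g_1g_2g_3=1$. The tripod spanned by $1,g_1,g_1g_2$ in the Bass--Serre tree shows that the normal forms are $g_j=u_jx_ju_{j+1}^{-1}$, with indices modulo 3. Here either all $x_j$ are empty, or they are syllables from one factor and $x_1x_2x_3=1$.

Let $K_i$ have one vertex, one edge for each pair $\{x,x^{-1}\}$ of syllables from $G_i$ which occur, and one triangle for each of the above relations $x_1x_2x_3$ in $G_i$. Send each edge of $K$ to the path in $K_i$ spelled by its syllables from $G_i$. This extends over the triangles, and the resulting map factors $K\to BG\to BG_i$. So $K_i$ is essential.
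\end{proof}

\begin{lemma}\label{lem:matrix}
Let $A$ be an integer matrix whose columns have $\ell^1$-norm at most $3$, and suppose that at most $k$ columns have norm $3$. Then $\ker A$ is spanned over $\Q$ by integer vectors whose entries have absolute value at most $100^{k+1}$.
\end{lemma}

\begin{proof}
Call the columns of norm 3 {\em large}. Form a graph whose vertices are the rows and whose edges are the other columns having two non-zero entries. Choose a spanning tree in each component. Change signs of rows so that every tree column has entries $1$ and $-1$. Now add up the rows of each tree and delete the tree columns, obtaining a matrix $A'$.

Each integer vector $z'\in\ker A'$ extends uniquely to an integer vector in $\ker A$. Indeed, a tree coordinate is found by adding the equations on one side of that edge, and its absolute value is at most $3\|z'\|_1$. Conversely, every vector of $\ker A$ restricts to one of $\ker A'$.

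Column norms have not increased, and a column which was not large has at most one non-zero entry in $A'$. The kernel of $A'$ is spanned by vectors of minimal support. If such a support contains no large column, it has at most two elements. Otherwise, by minimality, all its columns are supported in the at most $3k$ rows met by large columns, so it has at most $3k+1$ elements. By Cramer's rule we can take the vector to be integral with entries at most $3^{3k+1}$ in absolute value. Finally, $3(3k+2)3^{3k+1}\leq100^{k+1}$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $M$ be of type {\rm (d)}, let $G=\pi_1(M)$, and let $K$ be a rationally essential $G$-complex with $n$ triangles. Then the sum \eqref{eq:lambda} is $O(n)$, provided that the Euler number term is omitted when $M$ is itself Seifert.
\end{lemma}

\begin{proof}
Let $\widetilde M$ be the universal cover of $M\simeq BG$ and let $\widetilde K$ be the induced $G$-cover of $K$. For $P\leq G$ write $M_P=\widetilde M/P$ and $K_P=\widetilde K/P$. Taking $V=\Q[G/P]$, we see that any equivariant map $f\colon\widetilde K\to\widetilde M$ induces an injection
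\begin{equation}\label{eq:inj}
H_1(M_P;\Q)\cong H^2_c(M_P;\Q)\longrightarrow H^2_c(K_P;\Q).
\end{equation}

\smallskip
\noindent{\em Step $1$: Straightening.}
The lifts of the surfaces $F$ are planes which cut $\widetilde M$ into copies $X$ of the universal covers of the pieces. Each $X$ projects to a space $\HH_X$, which is $X=\HH^3$ for a hyperbolic piece and the base $\HH^2$ for a Seifert piece. Add to each $\HH_X$ its parabolic points, with horoballs as neighborhoods, and identify the two parabolic points which correspond to the same plane. We obtain a tree of hyperbolic spaces $Y$ and an equivariant projection $\pr\colon\widetilde M\to Y$.

Two points of $Y$ are joined by a unique {\em geodesic}. It follows the tree and is an ordinary geodesic in each $\HH_X$ that it visits. Three points span a hyperbolic triangle in a single $\HH_X$, possibly with ideal vertices, with a geodesic leg attached at each vertex. In degenerate cases they span just a tripod.

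Fix a point $o$ in some $\HH_X$ and define an equivariant map $h\colon\widetilde K\to Y$ as follows. The vertex $g\in G$ goes to $go$. Each edge goes monotonically onto a geodesic. Each triangle goes onto the figure just described, by collapsing a foliated neighborhood of each corner onto the corresponding leg. Modulo $G$ there are at most $n$ hyperbolic triangles, of total area at most $\pi n$.

Choose any invariant family of disjoint closed horoballs at the parabolic points of the spaces $\HH_X$. For a parabolic point $x\in Y$, let $Q_x$ be the union of $x$ and its two horoballs. Then $\pr^{-1}(Q_x)\cong\R^2\times[-1,1]$. Outside the interiors of the $Q_x$, the map $\pr$ is a bundle whose fiber is a point or a line. All these spaces are contractible, and $G$ acts freely on $\widetilde K$. So, after subdivision, we can construct cell by cell an equivariant map $f\colon\widetilde K\to\widetilde M$ such that
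\begin{equation}\label{eq:lift}
f(h^{-1}(Q_x))\subseteq\pr^{-1}(Q_x)\ \text{ for all $x$},\qquad \pr\circ f=h\ \text{ outside }\bigcup_xh^{-1}(\operatorname{int}Q_x).
\end{equation}

\smallskip
\noindent{\em Step $2$: Volumes and areas.}
Every homotopically non-trivial loop $c$ in $M$ meets the image of $K$. Otherwise its closed lift would be a non-zero element of the kernel of \eqref{eq:inj} for $P=\langle c\rangle\cong\Z$. The horoballs in \eqref{eq:lift} can be taken so small that they miss any given loop in a piece.

Applying this to fibers, we see that the image of $h$ covers every orbifold $O_J$. In a hyperbolic piece $J$, we see that each complementary component of the image of $h$ lifts homeomorphically to $\HH^3$. By the isoperimetric inequality in $\HH^3$, its volume is at most half the area of its boundary. Each triangle contributes its area at most twice to these boundaries. Hence
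\begin{equation}\label{eq:vol}
\sum\vol(J)+\sum\area(O_J)\leq\pi n.
\end{equation}
By (G1) there are $O(n)$ pieces, cusps, short geodesics and cone points. In particular, the cone points which are not sharp contribute $O(n)$ to \eqref{eq:lambda}.

\smallskip
\noindent{\em Step $3$: Short relative cycles.}
Shrink each standard neighborhood by a generic distance between 0 and 1. By the coarea formula, we can arrange that the new boundaries meet the hyperbolic triangles in curves of total length at most $\pi n$ modulo $G$. Construct $f$ using the resulting horoballs. A {\em region} is a subset of $Y$ of one of the following kinds:
\begin{enumerate}[(i)]
\item a lift of the shrunken neighborhood of a short geodesic or a sharp cone point;
\item a set $Q_x$;
\item the plane $\HH_X$ of a Seifert piece with cusps, together with all $Q_x$ which meet it.
\end{enumerate}
Regions are convex. Those of kinds (i) and (ii) are pairwise disjoint. Those of kind (iii) fall into two pairwise disjoint families, since a tree is bipartite.

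Let $Q$ be a region and let $P$ be its stabilizer. If $Q=Q_x$ comes from a Klein bottle, replace $P$ by the subgroup of index 2 which preserves the two sides. If $Q$ is of kind (iii), replace $P$ by the subgroup, of index at most 2, which preserves the orientation of $\HH_X$. Put
$$U=\pr^{-1}(Q)/P,\qquad W=h^{-1}(Q)/P,\qquad\partial W=h^{-1}(\partial Q)/P.$$
According to the kind of $Q$, the manifold $U$ is a solid torus, a thickened torus, or a compact Seifert manifold with orientable base. The inclusion $U\subset M_P$ is a homotopy equivalence.

By convexity, $h^{-1}(Q)$ meets each triangle in at most one disc and each edge in at most one interval. Call such a disc {\em central} if it meets all three sides of its triangle. Let $k(Q)$ be the number of central discs in $W$, and let $L(Q)$ be the length of $\partial W$ measured through $h$. The legs contribute nothing to this length. Two disjoint discs in a triangle cannot both be central. Summing over one region from each $G$-orbit, and allowing for the subgroups of index 2, we get $\sum k(Q)\leq6n$ and $\sum L(Q)\leq4\pi n$. There are $O(n)$ orbits of regions. So the numbers $B(Q)=100^{k(Q)+1}(1+L(Q))$ satisfy
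\begin{equation}\label{eq:sumB}
\sum_Q\log B(Q)\lesssim n.
\end{equation}

\noindent{\em Claim.} $H_2(U,\partial U;\Q)$ is spanned by integral classes whose boundaries are represented by cycles of length at most $B(Q)$, measured through $\pr$.

\smallskip

By \eqref{eq:lift}, $f$ maps $W$ into $U$ and maps the closure of $K_P\setminus W$ into the closure of $M_P\setminus U$. Therefore the composite
$$H^2(U,\partial U;\Q)\longrightarrow H^2_c(M_P;\Q)\longrightarrow H^2_c(K_P;\Q)$$
factors through $H^2(W,\partial W;\Q)$. The first arrow is Poincar\'e dual to the isomorphism $H_1(U;\Q)\to H_1(M_P;\Q)$, and the second is injective by \eqref{eq:inj}. Dualizing, we find that $H_2(W,\partial W;\Q)\to H_2(U,\partial U;\Q)$ is onto.

Now $H_2(W,\partial W;\Q)$ is the kernel of the incidence matrix of discs against intervals. Only the central discs can give columns of norm 3. By Lemma \ref{lem:matrix}, this kernel is spanned by integral cycles with coefficients at most $100^{k(Q)+1}$. Their boundaries have length at most $B(Q)$. This proves the claim.

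\smallskip
\noindent{\em Step $4$: The logarithmic terms.} Write $B=B(Q)$.

Suppose that $Q$ is of kind (i), with radius $r$. By the claim, some non-zero multiple of the meridian is represented by a cycle of length at most $B$. Integrating the angular form around the axis or center of $Q$ gives $2\pi\sinh r\leq B$. By (G2), $|\gamma|^{-1/2}\lesssim B$ or $p\lesssim B$, respectively.

Suppose that $Q$ is of kind (ii), so that $U=\widehat F\times[-1,1]$. By the claim and (G3), there are independent $v,w\in H_1(\widehat F;\Z)$ whose intersection numbers with all preferred slopes of both sides are $O(B)$. For two such slopes $s,s'$ we get
$$|s\cdot s'|\leq|s\cdot s'|\,|v\cdot w|=|(s\cdot v)(s'\cdot w)-(s\cdot w)(s'\cdot v)|\lesssim B^2.$$
Thus $\Delta(F)\lesssim B^2$.

Suppose that $Q$ is of kind (iii) and belongs to the piece $J$. Let $\phi$ be the regular fiber of $U$. Let $s_j$ be the slopes on the boundary tori of $U$ which were used to define $e(J)$. These tori lie over horospheres in the neighboring spaces, where the $s_j$ are preferred. In $H_1(U;\Q)$ we have $\phi\neq0$, and the usual presentation of this group gives
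$$\sum_j\frac{s_j}{s_j\cdot\phi}=e'\phi,$$
where $|e'|$ is $|e(J)|$ or $2|e(J)|$. Since $\phi\neq0$, one of the classes in the claim has non-zero intersection number with $\phi$. Its boundary components $c_j$ then satisfy $c_j\cdot\phi=d$ for one integer $d\neq0$. Write $c_j=d\,s_j/(s_j\cdot\phi)+b_j\phi$ with $b_j\in\Q$. Then $|b_j|\leq|c_j\cdot s_j|$. Since $\sum c_j=0$ in $H_1(U;\Q)$, we have $de'=-\sum b_j$. Hence, by (G3),
$$|e(J)|\leq\sum_j|c_j\cdot s_j|\lesssim B.$$

So each remaining term of \eqref{eq:lambda} is $O(\log B(Q))$ for its own region $Q$. The lemma follows from \eqref{eq:vol} and \eqref{eq:sumB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
Let $G=\pi_1(M)$. Retract $G$ onto the free product of the groups of the aspherical summands $M_i$, and apply Lemma \ref{lem:free}. We get essential complexes for these groups with $n_i$ triangles, where $\sum n_i\leq n$. Each $n_i$ is positive, since $\pi_1(M_i)$ has non-zero second cohomology for some coefficients.

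We claim that $\Lambda(M_i)\lesssim n_i$. Lemma \ref{lem:main} accounts for everything except the Euler numbers of closed Seifert manifolds and the Sol traces. A closed Seifert manifold with orientable base and $e\neq0$ has first homology with torsion of order $|e|\prod p\geq|e|$. If the base is non-orientable, a double cover has orientable base and Euler number $\pm2e$. A torus bundle with Anosov monodromy $A$ has torsion of order $|\operatorname{tr}A-2|$. So the claim follows from Lemma \ref{lem:torsion}.

The number of summands $S^2\times S^1$ is at most $\dim H^1(G;\Q)\leq n$.

Finally, let $G_j$ be the non-trivial finite free factors given by the prime decomposition. By the classification of spherical manifolds, $G_j$ has a non-trivial cyclic normal subgroup $C_j$ with quotient $1$, $\Z/2$, $A_4$, $S_4$ or $A_5$. All of these embed in $S_5$. So there is a homomorphism $G\to S_5$ whose kernel $G'$ meets each $G_j$ in $C_j$. By the Kurosh theorem the free product of the $C_j$ is a free factor of $G'$. Lemma \ref{lem:torsion} gives $\prod|C_j|\leq3^{120n}$. Hence $\sum(1+\log|G_j|)\lesssim\sum\log|C_j|\lesssim n$.
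\end{proof}

\section{Block decompositions}

Give $T^2=\R^2/\Z^2$ the triangulation with one vertex and edges $x$, $y$, $x+y$, where $x,y$ is the standard basis.

\begin{defn}
A {\em block} is a compact orientable triangulated 3-manifold, each of whose boundary components is identified with this triangulated torus. A {\em block decomposition} of $M$ expresses $M$ as a union of blocks, with boundary tori glued in pairs by matrices $A_j\in\mathrm{GL}_2(\Z)$. If the blocks have $t$ tetrahedra in total, its {\em cost} is $t+\sum_j\log\|A_j\|$.
\end{defn}

Note that there are at most $t$ gluings.

\begin{lemma}\label{lem:blocks}
Every $M$ has a block decomposition of cost $O(\Lambda(M))$.
\end{lemma}

\begin{proof}
A connected sum can be formed inside two blocks with $O(1)$ extra tetrahedra, and $\Lambda\gtrsim1$ on each summand. So assume that $M$ is prime. Fix one block which is a solid torus and one which is the orientable $I$-bundle over the Klein bottle. Filling a slope $(p,q)$ with the first of these needs a matrix of norm $O(|p|+|q|)$. Suppose first that $M$ is of type (d).

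\smallskip
\noindent{\em Hyperbolic pieces.} Remove the standard neighborhoods from $J$. What remains has injectivity radius bounded below, and its boundary has bounded curvature and a collar of definite width. The J{\o}rgensen--Thurston construction (see \cite{kr}) triangulates it with $O(\vol J)$ tetrahedra, by subdividing the Voronoi cells of a fine net. Each boundary edge is homotopic in its torus, relative to its ends, to an arc of bounded length.

Consider a boundary torus with $k$ triangles. Choose a spanning tree and a disjoint dual spanning tree; exactly two edges are left over. Attach the mapping cylinder of the map which collapses the first tree, and let $x,y$ be the images of these two edges. This cylinder is a collar. Cutting it along the cells over the tree and the two edges leaves a ball with $O(k)$ boundary cells, which we triangulate by coning. In this way we obtain a block with $O(\vol J)$ tetrahedra in which $x$ and $y$ are homotopic to curves of length $O(k)$.

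At a cusp, (G3) shows that $x$ and $y$ are combinations of the preferred slopes with coefficients $O(k)$. At a short geodesic $\gamma$, (G2) shows that the meridian has coordinates $O(k/|\gamma|)$. We fill it at a cost $O(k+\log(1/|\gamma|))$.

\smallskip
\noindent{\em Seifert pieces.} Remove neighborhoods of the cusps, of the exceptional fibers and of one regular fiber. What remains is a circle bundle over a compact surface $\Sigma$ with $1+|\chi(\Sigma)|\lesssim\area(O_J)$. Choose a section, and triangulate $\Sigma$ with one edge on each boundary circle. Cutting along the section and subdividing the resulting prisms gives a block with $O(1+|\chi(\Sigma)|)$ tetrahedra. Its boundary bases are, up to sign, the fiber $\phi$ and the boundary curves $\sigma_j$ of the section.

Each boundary torus, except the one around the regular fiber, carries either a meridian or the slope used to define $e(J)$. Twist the section along vertical annuli which end on the remaining torus, so that these slopes become $p_j\sigma_j+q_j\phi$ with $0\leq q_j<p_j$. The last meridian is then $\sigma_0+b\phi$, where $|b+\sum q_j/p_j|=|e(J)|$. So the cost of the block and all its fillings is bounded by a constant times the terms of \eqref{eq:lambda} which belong to $J$. At a cusp, $\sigma_j$ is a rational combination of preferred slopes of the two sides, with coefficients at most 1 in absolute value.

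\smallskip
\noindent{\em The surfaces $F$.} Any two preferred slopes on $\widehat F$ have intersection number at most $\Delta(F)$. If $F$ is a torus, its gluing matrix therefore has norm $O(kk'\Delta(F))$. Here $k,k'$ are the numbers of triangles above, taken to be 1 on a Seifert side. If $F$ is a Klein bottle, write a preferred slope as $(a,b)$ in the basis which diagonalizes the involution. Then $2|ab|\leq\Delta(F)$. Since the slope is primitive, $|a|,|b|\leq\Delta(F)$, and the $I$-bundle is attached by a matrix of norm $O(k\Delta(F))$. This finishes type (d).

\smallskip
\noindent{\em The other types.} The lens space $L(p,q)$ is a union of two solid tori glued by a matrix of norm $O(p)$, and $S^2\times S^1$ has bounded cost. For the other manifolds of types (a) and (b), use the construction for Seifert pieces. The surface $\Sigma$ has bounded topology. In type (b) the cone orders are at most 6, and in type (a) the cone orders and $|e|$ are at most $|\pi_1(M)|$.

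The monodromy of a Sol torus bundle is conjugate, up to sign, to a matrix with positive entries. These entries are at most $(\operatorname{tr}A)^2$. Any other Sol manifold is a union of two $I$-bundles over the Klein bottle. If its gluing matrix in the diagonalizing bases has rows $(a,b)$ and $(c,d)$, then $|\operatorname{tr}A|=2|ad+bc|$. Since $|ad-bc|=1$ and $|\operatorname{tr}A|>2$, the four entries are non-zero and are at most $|\operatorname{tr}A|$ in absolute value.
\end{proof}

A gluing is a {\em twist of size $a\geq0$} if the two bases are related by $x'=x$ and $y'=y+ax$.

\begin{lemma}\label{lem:twists}
If $M$ has a block decomposition of cost $\kappa$, then it has one of cost $O(\kappa)$ in which every gluing is a twist.
\end{lemma}

\begin{proof}
By the Euclidean algorithm, up to signed permutation matrices on both sides, a gluing matrix $A$ is a product of $m\geq0$ matrices
$$\begin{pmatrix}a_i&1\\1&0\end{pmatrix}=\begin{pmatrix}1&a_i\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad a_i\geq1.$$
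The norm of this product is at least $\prod a_i$, and at least the $m$-th Fibonacci number. Hence $m+\sum\log a_i\lesssim1+\log\|A\|$. Absorb each signed permutation matrix into a new block $T^2\times[0,1]$, taken from a fixed finite list.
\end{proof}

\section{Four constructions}

In this section $M$ has a block decomposition of cost $\kappa$ whose gluings are twists of sizes $a_j$. We regard each gluing as a layer $T^2\times[0,1]$ inserted between the blocks.

\begin{eg}[{\bf A crystallization of $M$ with $e^{O(\kappa)}$ vertices}]\label{eg:M}
Fix a triangulation of the layer for a twist of size 1. Stacking $a$ copies realizes a twist of size $a$. So $M$ has a triangulation with $O(\kappa+\sum a_j)$ tetrahedra. Each $a_j$ is at most $e^\kappa$, and \eqref{eq:bary} gives $\Psi(M)\leq e^{O(\kappa)}$.
\end{eg}

\begin{eg}[{\bf A crystallization of $M\times S^1$ with $O(\kappa)$ vertices}]\label{eg:prod}
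Multiply each block by a circle with a fixed triangulation, and subdivide the product cells barycentrically. This uses $O(\kappa)$ simplices, and every boundary component carries the same linear triangulation $\mathcal T$ of $T^3$. For each element $E$ of a finite symmetric generating set of $\mathrm{GL}_3(\Z)$, fix a PL triangulation of $T^3\times[0,1]$ which is $\mathcal T$ at one end and $E\mathcal T$ at the other.

The gluing matrices of $M\times S^1$ are $A_j\oplus(1)$. By Proposition \ref{prop:lmr}, each is realized by a stack of $O(1+\log\|A_j\|)$ of these fixed layers. We obtain a PL triangulation of $M\times S^1$ with $O(\kappa)$ facets. By \eqref{eq:bary}, $\Psi(M\times S^1)\lesssim\kappa$.
\end{eg}

\begin{eg}[{\bf A crystallization with $O(\kappa)$ vertices which dominates $M$}]\label{eg:dom}
For $v,w\in\Z^2$, let $\langle v,w\rangle$ denote the standard torus together with the map $(s,t)\mapsto sv+tw$ to $T^2$. There are three kinds of oriented cobordisms over $T^2$:
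$$\langle v,w+w'\rangle\sim\langle v,w\rangle+\langle v,w'\rangle,\qquad\langle v+v',w\rangle\sim\langle v,w\rangle+\langle v',w\rangle,\qquad\langle v,v\rangle\sim\emptyset,$$
where $+$ between tori means disjoint union. The first two are the product of a circle with a pair of pants, and the third is a solid torus. Each kind has a fixed triangulation as a block, independent of the vectors. Call the use of one of them, in either direction, a {\em move}.

For $b\geq1$, we can pass from $\langle v,bw\rangle$ to $\langle bv,w\rangle$ in $O(\log b)$ moves. Indeed, if $b=2b'+r\geq2$ with $r\in\{0,1\}$, then
\begin{align*}
\langle v,bw\rangle&\sim2\langle v,b'w\rangle+r\langle v,w\rangle\sim\langle2v,b'w\rangle+r\langle v,w\rangle\\
&\sim\langle2b'v,w\rangle+r\langle v,w\rangle\sim\langle bv,w\rangle.
\end{align*}
The third step is the statement for $b'$, and the other steps use at most four moves in all. In particular, $\langle x,b^2x\rangle\sim\langle bx,bx\rangle\sim\emptyset$ in $O(1+\log b)$ moves.

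By Lagrange's theorem, any $a\geq1$ is a sum of at most four positive squares. Hence $\langle x,y+ax\rangle\sim\langle x,y\rangle$ in $O(1+\log a)$ moves. The resulting connected cobordism has $O(1+\log a)$ tetrahedra. Pair its map to $T^2$ with a function to $[0,1]$ which equals 0 on one end and 1 on the other. This gives a map to the layer of a twist of size $a$ which is a homeomorphism on the boundary.

Replace every layer with $a_j\geq1$ by such a cobordism. We obtain a closed connected orientable 3-manifold $M'$ with $O(\kappa)$ tetrahedra, and a map $M'\to M$ which is a homeomorphism over the interiors of the blocks. It has degree one, so $\Psi_1(M)\lesssim\kappa$.
\end{eg}

\begin{eg}[{\bf A balanced presentation of length $O(\kappa)$}]\label{eg:pres}
Give each layer a cell structure with one vertical edge, one 2-cell between $x'$ and $x$, one 2-cell between $y'$ and the edge path $yx^{a_j}$, and one 3-cell. Together with the blocks, this is a cell decomposition of $M$ with $O(\kappa)$ cells. Delete the 2-cells dual to a spanning tree of the dual graph, so that all 3-cells merge into one. The remaining 2-skeleton has fundamental group $\pi_1(M)$ and Euler characteristic 1. Collapsing a maximal tree gives a presentation with equally many generators and relators.

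There are $O(\kappa)$ relators, and they have bounded length apart from the powers $x^{a_j}$. Replace $x^{a_j}$ by a letter $x_{a_j}$. Put $x_1=x$ and, following the binary expansion of $a_j$, introduce generators $x_b$ with relators $x_b^{-1}x_{b'}^2x^r$, where $b=2b'+r$ and $r\in\{0,1\}$. This adds $O(\log a_j)$ generators and equally many relators of length at most 4. The resulting presentation has length $O(\kappa)$. By Lemma \ref{lem:weight}, $\psi(M)\lesssim\kappa$.
\end{eg}

\section{Proofs of Theorems \ref{theo:1}, \ref{theo:2} and Corollaries \ref{cor:exp}, \ref{cor:dom}}

By Lemmas \ref{lem:blocks} and \ref{lem:twists}, the constructions of the previous section apply with $\kappa\lesssim\Lambda(M)$.

\begin{proof}[Proof of Theorem \ref{theo:1}]
Lemma \ref{lem:sources} and Theorem \ref{theo:lower} give $\Lambda(M)\lesssim\ell(\pi_1M)$. Lemma \ref{lem:weight} gives $\ell(\pi_1M)\leq2\psi(M)$. Example \ref{eg:pres} gives $\psi(M)\lesssim\Lambda(M)$.
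\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:2}]
By Lemma \ref{lem:sources} and Theorem \ref{theo:lower}, both $\Psi(M\times S^1)$ and $\|M\|_{\Z}$ are $\gtrsim\Lambda(M)$. By Examples \ref{eg:prod} and \ref{eg:dom}, both $\Psi(M\times S^1)$ and $\Psi_1(M)$ are $\lesssim\Lambda(M)$.

The colors of a crystallization of $M'$ order the vertices of each facet. So the facets, with suitable signs, form a singular fundamental cycle of $M'$. Pushing it forward by a degree one map shows that $\|M\|_{\Z}\leq\Psi_1(M)$. The result now follows from Theorem \ref{theo:1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
The upper bound follows from Example \ref{eg:M} and Theorem \ref{theo:1}. Let $M_n$ be the $n$-surgery on the figure-eight knot, which is hyperbolic for $n\geq5$. It is a union of two fixed blocks glued by a matrix of norm $O(n)$. So $\psi(M_n)\lesssim\log n$ by Lemma \ref{lem:twists} and Example \ref{eg:pres}. On the other hand, $\Psi(M_n)\gtrsim n$ by Proposition \ref{prop:cha}.
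\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dom}]
A degree one map gives $\Psi_1(N)\leq\Psi_1(M)$, so $\psi(N)\lesssim\psi(M)$ by Theorem \ref{theo:2}. Put $n=\psi(M)$. By Theorem \ref{theo:1} and Lemma \ref{lem:blocks}, $N$ has a block decomposition of cost $O(n)$. There are $n^{O(n)}$ choices for the blocks and the pairing of their boundary tori. There are $e^{O(n)}$ sequences of $O(n)$ matrices with $\sum\log\|A_j\|=O(n)$. This proves (i).

For (ii), push a minimal fundamental cycle of $M$ forward to $N$. It represents a non-zero multiple of $[N]$. The argument of Lemma \ref{lem:sources} then gives a rationally essential $\pi_1(N)$-complex with $O(\|M\|_{\Z})$ triangles. The manifold $N$ is of type (d) and is not Seifert, so Lemma \ref{lem:main} gives $\Lambda(N)\lesssim\|M\|_{\Z}$. Now apply Theorems \ref{theo:1} and \ref{theo:2}.
\end{proof}

\end{document}
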